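\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Mq}{\mathfrak{M}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title{All quiver varieties that are rationally smooth or finite quotient singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bellamy, Craw, Rayan, Schedler and Weiss identified the affine hyperpolygon space $X_5(0)$ with $\C^4/G$ for a group $G$ of order 32, and showed that no larger hyperpolygon space is a symplectic quotient singularity. We prove that this coincidence is unique among all Nakajima quiver varieties: every quotient singularity on a quiver variety is a product of copies of $\C^4/G$ and symmetric powers of Kleinian singularities. We deduce this from a classification of the rationally smooth quiver varieties, for arbitrary quivers and in every dimension. They are built from the Kleinian singularities, three further families and six exceptional examples.
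\end{abstract}

\maketitle

\section{Introduction}

We pursue two goals: (a) to find every quiver variety that has finite quotient singularities; and (b) to do the same for the much weaker, topological property of rational smoothness.

Goal (a) is prompted by the work of Bellamy--Craw--Rayan--Schedler--Weiss \cite{BCRSW}. Let $X_n(0)$ be the affine quiver variety of the $n$-pointed star with dimension vector $(2,1,\dots,1)$. They prove that $X_5(0)\cong\C^4/G$ for $G=Q_8\times_{\Z_2}D_8$, and that $X_n(0)$ is not a symplectic quotient singularity for $n>5$ \cite[Theorems 1.1 and 1.5]{BCRSW}. Lewis--Shlykov \cite{LS} later classified the affine quiver varieties of dimension four, and showed that $\C^4/G_4$ is not one of them. We allow any quiver, dimension vector and parameters. We do not assume that a crepant resolution exists, and we do not use the classification of symplectic reflection groups.

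Goal (b) is our route to goal (a). A complex variety is \emph{rationally smooth} if it is a rational homology manifold, or equivalently if its intersection complex is the constant sheaf. Quotient singularities have this property, but so do nilpotent cones \cite{BM}.

\subsection{Blocks}
Write $Y(\alpha)=\Mq_0(\alpha,0)$ for the affine quiver variety of a quiver $Q$, possibly with loops, and a dimension vector $\alpha$. Let $\Sigma$ be the set of dimension vectors of simple modules over the preprojective algebra. We call $\alpha\in\Sigma$, together with its support, a \emph{block} if $\dim Y(\alpha)>0$ and no vertex of dimension one carries a loop or disconnects the support.

By work of Crawley-Boevey, every quiver variety $\Mq_\lambda(\alpha,\theta)$ is locally a product of varieties attached to blocks and of symmetric powers $\Sym^m(\C^2/\Gamma)$, where $\Gamma\subset\SL_2$ is finite and possibly trivial (see Section~\ref{sec:2}). Both goals therefore reduce to blocks.

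Put $s_i=-(\alpha,e_i)$, where $(-,-)$ is the Cartan form, and call the vertex $i$ \emph{balanced} if $s_i=0$. Unless a block is an affine Dynkin diagram, its balanced vertices form a union of Dynkin diagrams.

\subsection{Rationally smooth quiver varieties}
In the next statement the unbalanced vertex is underlined. A star is written by giving the dimension at its centre, followed by its arms.

\begin{thm}\label{thm:rs}
For a block $\alpha$, the variety $Y(\alpha)$ is rationally smooth if and only if one of the following holds:
\begin{enumerate}
\item[(i)] $\alpha$ is the minimal imaginary root of an affine Dynkin diagram;
\item[(ii)] there is exactly one unbalanced vertex $u$, we have $\alpha_u=1$, and $\alpha\not\geq 2h$, where $h$ is the highest root of the Dynkin diagram obtained by deleting $u$;
\item[(iii)] there is exactly one unbalanced vertex $u$, and $\alpha_u=2$, $s_u=1$;
\item[(iv)] $\alpha$ is a path of one or more vertices of dimension $2$, with a loop at the first vertex and two vertices of dimension $1$ attached to the last;
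\item[(v)] $\alpha$ is the path $(1,2,3,\underline{2})$ with its last edge doubled, or one of the four stars
\begin{gather*}
(6\mid 4,2\mid 4,2\mid \underline{4},3,2,1),\qquad (8\mid 4\mid 6,4,2\mid 6,\underline{4},3,2,1),\\
(12\mid 6\mid 8,4\mid 10,8,6,\underline{4},3,2,1),\qquad (14\mid 7\mid 9,\underline{4}\mid 12,10,8,6,4,2);
\end{gather*}
\item[(vi)] $\alpha$ is the path $(1,2,\underline{3})$ with a loop at its last vertex.
\end{enumerate}
\end{thm}

Family (ii) contains the nilpotent cones of $\mathfrak{sl}_n$ for $n\geq3$, and it is the only family of unbounded dimension. Family (iii) consists of the fourfolds of type III in \cite{LS}, and it contains $X_5(0)$. The varieties in (v) have dimension six. Those in (iv) and (vi) are products of $\C^2$ with a fourfold and a sixfold respectively.

\subsection{Quotient singularities}
Very few entries of this list are quotient singularities.

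\begin{thm}\label{thm:quot}
For a block $\alpha$, the variety $Y(\alpha)$ has finite quotient singularities if and only if $\alpha$ is the minimal imaginary root of an affine Dynkin diagram, or the $5$-pointed star $(2,1,1,1,1,1)$.

Consequently, any finite quotient singularity that occurs on a quiver variety $\Mq_\lambda(\alpha,\theta)$ is analytically a product of varieties $\Sym^m(\C^2/\Gamma)$ and copies of $\C^4/G$.
\end{thm}

For hyperpolygon spaces our computations turn \cite[Theorem 1.5]{BCRSW} into a topological statement.

\begin{cor}\label{cor:hyp}
For $n\geq4$ we have $\sum_i\dim IH^{2i}(X_n(0))\,t^i=1+t^2+\dots+t^{2\lfloor n/2\rfloor-4}$. In particular, for $n>5$ the space $X_n(0)$ is not homeomorphic to any variety with finite quotient singularities.
\end{cor}

Section~\ref{sec:2} collects the facts on roots and local quivers that we need. Section~\ref{sec:3} extracts two tools for computing intersection cohomology from Hua's formula \cite{Hua} and a theorem of Davison--Hennecart--Schlegel Mejia \cite{DHS}, and Section~\ref{sec:4} applies them to several families. Section~\ref{sec:5} achieves goal (b) by an induction that reduces every block to those families. Section~\ref{sec:6} achieves goal (a) by a computation with second Chern classes.

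\section{Quiver varieties and their blocks}\label{sec:2}

In this section we fix notation and carry out the reduction to blocks.

\subsection{Roots}
If $Q$ has $g_i$ loops at $i$ and $a_{ij}$ edges between $i\neq j$, then $(e_i,e_i)=2-2g_i$ and $(e_i,e_j)=-a_{ij}$. Put $p(\alpha)=1-\frac12(\alpha,\alpha)$, so that $\sum_i\alpha_is_i=2p(\alpha)-2$. The points of $Y(\alpha)=\mu^{-1}(0)/\!\!/\GL_\alpha$ are the semisimple modules of dimension $\alpha$ over the preprojective algebra. We write $S_i$ for the simple module of dimension $e_i$ on which all arrows vanish. By \cite[Theorem 1.2, Corollary 5.7]{CB1},
\begin{equation}\label{eq:Sigma}
\Sigma=\{\alpha>0\mid(\eta,\alpha-\eta)\leq-2\text{ for all }0<\eta<\alpha\},
\end{equation}
and for $\alpha\in\Sigma$ the scheme $\mu^{-1}(0)$ is an irreducible complete intersection and $\dim Y(\alpha)=2p(\alpha)$.

The \emph{real} elements of $\Sigma$ are the $e_i$ with $g_i=0$. The others are \emph{imaginary}. An imaginary $\beta\in\Sigma$ has connected support and satisfies $(\beta,e_i)\leq0$ for all $i$. If $(\beta,\beta)=0$, then $\beta$ is \emph{isotropic}: it is the minimal imaginary root of an affine Dynkin diagram, possibly the Jordan quiver. We use three elementary facts about an imaginary $\beta\in\Sigma$ and a connected set of vertices $C$ with $(\beta,e_i)=0$ for all $i\in C$.
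\begin{enumerate}
\item[(R1)] Either $C\subseteq\Supp\beta$, or $C$ neither meets nor is adjacent to $\Supp\beta$.
\item[(R2)] If $C\subsetneq\Supp\beta$, then $C$ is a Dynkin diagram and $\beta|_C$ is a nonzero dominant element of its root lattice. Hence $\beta|_C\geq h_C$, the highest root of $C$.
\item[(R3)] If $\beta$ is isotropic, $1\leq\beta_u\leq2$ and $C$ is a component of $\Supp\beta\smallsetminus\{u\}$, then $\beta|_C\not\geq2h_C$.
\end{enumerate}
For (R3), note that $-(e_u,h_C)\leq1$ unless $e_u+h_C=\beta$. So $(\beta|_C,h_C)=-\beta_u(e_u,h_C)\leq2<4$.

\begin{lem}\label{lem:overlap}
Let $\beta,\gamma\in\Sigma$ be imaginary, with $O=\Supp\beta\cap\Supp\gamma$ nonempty.
\begin{enumerate}
\item[(i)] Either $\beta=\gamma$ is isotropic, or $(\beta,\gamma)\leq-2$.
\item[(ii)] Suppose that $(\beta,\gamma)\geq-2$, that exactly one $k\in\Supp\gamma$ has $(\beta,e_k)\neq0$, and that exactly one $l\in\Supp\beta$ has $(\gamma,e_l)\neq0$. Then either $\beta$ and $\gamma$ are comparable, or $O$ is a connected Dynkin diagram that is a component of both $\Supp\gamma\smallsetminus\{k\}$ and $\Supp\beta\smallsetminus\{l\}$.
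\end{enumerate}
\end{lem}

\begin{proof}
We start with (ii). Suppose that $k\in O$, and let $\eta$ be the positive part of $\gamma-\beta$. Then $(\eta,\eta)\leq(\eta,\gamma-\beta)$. Since $\eta_k<\gamma_k$, this gives $(\eta,\gamma-\eta)\geq(\eta,\beta)\geq-1$. So $\eta=0$ by \eqref{eq:Sigma}, that is, $\beta\geq\gamma$. In this case $(\beta,\gamma)\leq-2$, by \eqref{eq:Sigma} if $\beta\neq\gamma$ and by parity otherwise. The case $l\in O$ is symmetric.

If $k,l\notin O$, then $\beta$ and $\gamma$ are orthogonal to $e_i$ for $i\in O$. By (R1), $O$ is a union of components of $\Supp\gamma\smallsetminus\{k\}$, and also of $\Supp\beta\smallsetminus\{l\}$. Summing over these components $C$ and using (R2),
\[
2\geq-\gamma_k(\beta,e_k)\geq\sum_C(\beta|_C,\gamma|_C)\geq\sum_C(h_C,h_C).
\]
So $O$ is connected, and $(\beta,\gamma)=-2$.

If $(\beta,\gamma)=-1$, then the hypotheses of (ii) hold, and we have just seen that this value is impossible. If $(\beta,\gamma)=0$, then the supports agree by (R1), and both vectors lie in the radical of the form on this support. This proves (i).
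\end{proof}

\subsection{Symplectic leaves and local quivers}
Let $M=\bigoplus_a M_a^{\oplus n_a}$ be a point of $Y(\alpha)$, where the $M_a$ are pairwise non-isomorphic simple modules of dimensions $\beta_a$. The \emph{local quiver} of $M$ has one vertex of dimension $n_a$ for each $a$, and Cartan form $(e_a,e_b)=(\beta_a,\beta_b)$. Write $\alpha'$ for its dimension vector. We recall the following from \cite[Section 4]{CB3} and \cite[Section 3, Theorem 1.15]{BS}.

The germ of $Y(\alpha)$ at $M$ is isomorphic to that of $Y(\alpha')$ at the origin. The isomorphism comes from a slice theorem, so it lifts to the quotient stacks. Every germ of every $\Mq_\lambda(\alpha,\theta)$ is likewise the germ of some $Y(\alpha')$. A vector $\sum m_ae_a$ lies in $\Sigma$ if and only if $\sum m_a\beta_a$ does. The modules with given $(\beta_a,n_a)$ form a symplectic leaf of dimension $2\sum_ap(\beta_a)$, and we call the $\beta_a$ the \emph{summands} of that leaf. For $\alpha\in\Sigma$, the smooth locus of $Y(\alpha)$ is the set of simple modules.

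We write $\alpha[\beta,\gamma,\dots]$ for the local quiver of a sum of non-isomorphic simple modules of imaginary dimensions $\beta,\gamma,\dots$, none equal to any $S_i$, and the appropriate number of modules $S_i$. The symbol $\alpha[\beta^2]$ means that one simple module is taken twice. A local quiver is \emph{proper} if $\sum n_a^2<\sum\alpha_i^2$. This fails only if each $M_a$ is one-dimensional and no two of them sit at the same vertex.

The next lemma is the description of leaves of codimension two by isotropic decompositions, due to Bellamy--Schedler \cite{BS}.

\begin{lem}\label{lem:codim2}
Let $\alpha\in\Sigma$, and consider a leaf of codimension two. Its imaginary summands have multiplicity one, and its real summands are balanced vertices. After deleting loops, its local quiver is an affine Dynkin diagram $D$ with its minimal imaginary root. Every vertex outside the set $R$ of real summands, but adjacent to it, is unbalanced.
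\end{lem}

\begin{proof}
An imaginary summand of higher multiplicity could be replaced by non-isomorphic ones, giving a larger leaf that is not open. So all loops of the local quiver are at vertices of dimension one. Deleting them leaves an element of $\Sigma$ with $p=1$, all of whose vertices are balanced. Finally, a vertex outside $R$ pairs non-positively with every summand, and negatively with any adjacent vertex of $R$.
\end{proof}

\subsection{Reduction to blocks}\label{ss:blocks}
By \cite[Theorem 1.1, Proposition 1.2]{CB2}, any $Y(\alpha)$ is a product of varieties $\Sym^m(\C^2/\Gamma)$ and varieties $Y(\sigma)$ with $\sigma\in\Sigma$.

Now let $\alpha\in\Sigma$ have full support, and let $\alpha_c=1$. The moment map equation at $c$ follows from the others, and $\GL_\alpha/\C^\times=\prod_{i\neq c}\GL_{\alpha_i}$. So each loop at $c$ splits off a factor $\C^2$. Likewise, if $Q$ is the union of two subquivers that meet only in $c$, then $Y(\alpha)$ is the corresponding product. A decomposition $\eta+\eta'$ of one piece extends to $\alpha$ without changing $(\eta,\eta')$: attach the other piece to the part that contains $c$. Hence the pieces lie in $\Sigma$. Repeating these steps produces the \emph{blocks of $\alpha$}.

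A product is rationally smooth if and only if its factors are. The same holds for quotient singularities. Indeed, a normal germ is a quotient singularity exactly when its smooth locus has finite fundamental group and the corresponding normal cover is smooth.

\section{Intersection cohomology}\label{sec:3}

For $\alpha\in\Sigma$, put $P_\alpha=\sum_i\dim IH^{2i}(Y(\alpha))\,t^i$; the odd groups vanish by \cite{DHS}. Since $Y(\alpha)$ is a cone, it is rationally smooth if and only if $P_{\alpha'}=1$ for every local quiver $\alpha'$. Splitting off the traces of the loops gives $Y(\alpha)=\C^{2g}\times Y'(\alpha)$, and $2\deg P_\alpha<\dim Y'(\alpha)$ unless $Y'(\alpha)$ is a point.

\subsection{Three known formulae}
Put $q=t^{-1}$. Let $A_Q=\sum_\beta A_\beta(q)x^\beta$ be the generating series of Kac polynomials, let $\Exp$ be the plethystic exponential, and put $\Delta_Q=\Exp(-A_Q)$. For a vector $\tau\geq0$ write $(t)_\tau=\prod_i\prod_{j=1}^{\tau_i}(1-t^j)$. Hua's formula \cite{Hua} states that
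\begin{equation}\label{eq:hua}
r_Q:=\sum_{\tau_1\geq\tau_2\geq\cdots}\ \prod_k\frac{t^{(\tau_k,\tau_k)/2}x^{\tau_k}}{(t)_{\tau_k-\tau_{k+1}}}=\Exp\Big(\frac{A_Q}{q-1}\Big),
\end{equation}
where the sum is over decreasing sequences of dimension vectors that are eventually zero.

\begin{thm}[Davison--Hennecart--Schlegel Mejia \cite{DHS}]\label{thm:dhs}
The series $A_Q$ is the character of the following graded Lie algebra $\mathfrak n$. Its generators of weight $\beta$ have character $q^{p(\beta)}P_\beta$ if $\beta\in\Sigma$, and $q$ if $\beta$ is a proper multiple of an isotropic element of $\Sigma$; there are no others. The relations are $(\operatorname{ad}z)^{1-(\beta,\gamma)}z'=0$ for distinct generators $z,z'$ of weights $\beta,\gamma$, whenever $\beta$ is real or $(\beta,\gamma)=0$.
\end{thm}

For the third formula, let $B$ be a union of Dynkin diagrams and let $v$ be a dominant element of its root lattice. Add a vertex of dimension one, joined to each $i\in B$ by $(v,e_i)$ edges. The resulting vector $(1,v)$ lies in $\Sigma$, and we put $m_v=P_{(1,v)}$. The fermionic formula states that
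\begin{equation}\label{eq:ferm}
m_v=\sum t^{\frac12(\nu_1,\nu_1)+\frac12\sum_{k\geq2}(\tau_k,\tau_k)}\prod_{k,i}\binom{(\nu_k,e_i)+\tau_{k,i}-\tau_{k+1,i}}{\tau_{k,i}-\tau_{k+1,i}}_{\!t},
\end{equation}
summed over the sequences $\tau_1\geq\tau_2\geq\cdots$ with sum $v$ for which every $\nu_k=v-\tau_1-\dots-\tau_k$ is dominant. This was conjectured by Lusztig \cite{Lus}. It holds because $m_v$ is the graded multiplicity of the trivial representation in a local Weyl module \cite{Nak,KN}, and such multiplicities are given by fermionic sums \cite{DK}. For the link between \eqref{eq:hua} and \eqref{eq:ferm}, see Mozgovoy \cite{Moz}.

Let $\eps(v)$ be the number of components $C$ of $B$ with $v|_C\geq2h_C$.

\begin{lem}\label{lem:m}
We have $m_v\equiv1+\eps(v)t^2$ modulo $t^3$, and $m_v=1$ if $\eps(v)=0$.
\end{lem}

\begin{proof}
The term with $\tau_1=v$ equals $1$. In any other term, the last nonzero part $\tau_k=\nu_{k-1}$ is dominant, so $v\geq2\tau_k\geq2h_C$ for some $C$. The exponent of such a term is at least $2$, with equality exactly for $(\tau_1,\tau_2)=(v-h_C,h_C)$.
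\end{proof}

\subsection{The terms of low degree}
Let $\alpha\in\Sigma$ have full support. Fix a partition $Q_0=B\sqcup U$ with $U$ nonempty and every vertex of $B$ balanced, and put $v=\alpha|_B$. Unless we say otherwise, $B$ is the set of all balanced vertices. A summand of a leaf, or a generator of $\mathfrak n$, is \emph{major} if its support meets $U$. A leaf is \emph{split} if it has at least two major summands, counted with multiplicity. Every local quiver inherits a partition, in which $U$ is the set of major summands. Define
\[
F_\alpha=t^{p(\alpha)}(q-1)\,[x^\alpha]\,\frac{\Delta_B\,r_Q}{r_B},\qquad f_\alpha=\frac{(1-t)\,m_v}{(t)_{\alpha|_U}}.
\]
By Lemma~\ref{lem:m},
\begin{equation}\label{eq:f}
f_\alpha\equiv1+(|U|-1)\,t+\Big(\tbinom{|U|}{2}+\#\{u\in U\mid\alpha_u\geq2\}+\eps(v)\Big)t^2\pmod{t^3}.
\end{equation}
The two sides of \eqref{eq:hua} give two expansions of $F_\alpha$.

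\begin{lem}\label{lem:F}
\begin{enumerate}
\item[(i)] We have $F_\alpha=P_\alpha+\sum_Z t^{c(Z)}\phi_Z$. Here $Z$ runs over the commutative monomials in the generators of $\mathfrak n$ that have weight $\alpha$ and at least two major factors, and $c(Z)=p(\alpha)-\deg_qZ$. For each $Z$ there is a split leaf of codimension at most $2c(Z)$. The series $\phi_Z\in\Z[[t]]$ satisfies $\phi_Z(0)\geq0$. It depends only on the exponents in $Z$, on the Cartan pairings of the generators in $Z$, and on which of them are major.
\item[(ii)] We have $F_\alpha\equiv f_\alpha+N_\alpha t^2$ modulo $t^3$. Here $N_\alpha=\sum[x^{\alpha-\tau_1-\tau_2}]\Delta_B$, summed over $\tau_1\geq\tau_2$ with $\tau_2|_U\neq0$ and $p(\tau_1)+p(\tau_2)=p(\alpha)-1$. In each nonzero term, $\tau_1$ and $\tau_2$ are sums of disjoint collections of summands of a split leaf of codimension two.
\end{enumerate}
\end{lem}

\begin{proof}
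For (i), let $\mathfrak n_+$ be the ideal generated by the major generators. Then
\[
r_Q/r_B=\Exp\big((t+t^2+\cdots)\ch\mathfrak n_+\big).
\]
The relations of $\mathfrak n$ are homogeneous in each generator, so we may give each generator its own variable. Let $\phi_Z$ be the coefficient of $Z$ in $(q-1)\Delta_Br_Q/r_B$. It lies in $\Z[[t]]$. It depends only on the stated data, because the subalgebra generated by a set of generators is presented by the relations among them.

The space $\mathfrak n_+$ is an integrable module for the semisimple Lie algebra of $B$, and $\Delta_B$ is the Weyl denominator. Since $B$ is balanced, $\phi_Z(0)$ is a multiplicity of the trivial representation. If $Z$ has just one major factor $z$, then $\phi_Z$ is constant and the module in question is the irreducible one generated by $z$. It is trivial only if $z$ has weight $\alpha$, so these monomials contribute $P_\alpha$. For any other $Z$, choose a simple module for each factor, with non-isomorphic choices for the imaginary factors. For a factor of weight $m\delta$ with $\delta$ isotropic, take a simple module of dimension $\delta$ with multiplicity $m$. This gives the required leaf.

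For (ii), the terms of \eqref{eq:hua} with $\tau_2|_U=0$ contribute $(1-t)/(t)_{\alpha|_U}$ times a series that depends only on $B$ and $v$. Applying (i) to the vector $(1,v)$ shows that this series is $m_v$. Any other term, with $m\geq2$ nonzero parts, contributes a multiple of $t^e$, where
\[
e=p(\alpha)-\sum_kp(\tau_k)+m-1.
\]
By \eqref{eq:Sigma} and the identity $p(\eta)+p(\eta')=p(\eta+\eta')+1+(\eta,\eta')$, each $\tau_k$ is a sum of elements of $\Sigma$ whose values of $p$ add up to at least $p(\tau_k)$. These elements are summands of a split leaf. Hence $e\geq2$, with equality only if $m=2$ and this leaf has codimension two. Finally, $r_B\equiv1$ modulo $t$.
\end{proof}

\begin{cor}\label{cor:low}
\begin{enumerate}
\item[(i)] We have $[t]P_\alpha\leq|U|-1$, with equality if no split leaf has codimension two.
\item[(ii)] If no split leaf has codimension at most four, then $P_\alpha\equiv f_\alpha$ modulo $t^3$.
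\item[(iii)] If $\alpha$ has exactly one unbalanced vertex and $\dim Y'(\alpha)\leq4$, then $Y(\alpha)$ is rationally smooth.
\end{enumerate}
\end{cor}

\begin{proof}
Parts (i) and (ii) follow from Lemma~\ref{lem:F} and \eqref{eq:f}. In (iii) we have $\deg P_\alpha\leq1$, so $P_\alpha=1$ by (i). All other singularities of $Y'(\alpha)$ are transversally Kleinian.
\end{proof}

\subsection{Vertices of dimension two}
For an arbitrary dimension vector put $\widehat P_\alpha=-t^{p(\alpha)}[x^\alpha]\Delta_Q$. If $\alpha\in\Sigma$ is imaginary, then $\widehat P_\alpha=P_\alpha$. This follows from the denominator identity \cite{Bor} for $\mathfrak n$. Only the identity of the Weyl group contributes, because $(\alpha,e_i)\leq0$ for all $i$, and $\alpha$ is not a sum of orthogonal roots by \eqref{eq:Sigma}. (This use of the denominator identity goes back to Bozec--Schiffmann \cite{BoS}.)

Kac polynomials are invariant under reflections. So for a loop-free vertex $i$, the coefficients of $x^\alpha$ and $x^{\alpha+(1-(\alpha,e_i))e_i}$ in $\Delta_Q$ are opposite. Thus
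\begin{equation}\label{eq:anti}
\widehat P_\alpha=0\ \text{ if }(\alpha,e_i)=1,\qquad\widehat P_\alpha=-t^{-1}\widehat P_{\alpha-e_i}\ \text{ if }(\alpha,e_i)=2.
\end{equation}

A \emph{branch} $L$ is a quiver with a dimension vector and a base vertex of dimension two. We multiply branches by identifying their base vertices. Let $L^\flat$ be obtained from $L$ by giving the base vertex dimension one, deleting its loops and doubling its edges. Define a linear form on the product ring $\mathbb{Q}((t))^4$ by
\[
\Phi(a,b,c,d)=\frac{a}{1-t^2}+\frac{b}{t^2}-\frac{c}{2t^3(1-t)}+\frac{d}{2t^3(1+t)}.
\]

\begin{lem}\label{lem:branch}
There is a multiplicative assignment $L\mapsto[L]\in\mathbb{Q}((t))^4$ such that $\widehat P_L=\Phi([L])$ and the first coordinate of $[L]$ is $\widehat P_{L^\flat}$.
\end{lem}

\begin{proof}
Let $g$ be the number of loops at the base vertex and $y$ its variable. Let $Q'$ be the rest of the quiver, with dimension vector $v$, and let $w_i$ count the edges from the base to $i$. Insert a factor $q^{w\cdot\tau_1}$, $q^{2w\cdot\tau_1}$ or $q^{w\cdot(\tau_1+\tau_2)}$ in the sum $r_{Q'}$ and divide by $r_{Q'}$. Call the results $\chi$, $\chi^\flat$ and $\chi^\sharp$. Then $r_Q/r_{Q'}=1+R_1y+R_2y^2+\cdots$, where
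\[
R_1=\frac{t^{1-g}\chi}{1-t},\qquad R_2=\frac{t^{4-4g}\chi^\flat}{(1-t)(1-t^2)}+\frac{t^{2-2g}\chi^\sharp}{1-t}.
\]
Let $\psi$ square every variable, including $t$. By \eqref{eq:hua}, the coefficients of $y$ and $y^2$ in $A_Q$ are $A_1=q^g\chi$ and $A_2=(q-1)(R_2-\frac12R_1^2-\frac12\psi R_1)$. Therefore
\[
-[y^2]\frac{\Delta_Q}{\Delta_{Q'}}=A_2-\frac{A_1^2-\psi A_1}{2}=(q-1)R_2-\frac{A_1^2}{2(1-t)}+\frac{\psi A_1}{2(1+t)}.
\]
Since $p(L)=p(L^\flat)+4g-3$, we may take
\begin{equation}\label{eq:class}
[L]=t^{p(L^\flat)}\,[x^v]\ \Delta_{Q'}\cdot\big(\chi^\flat,\ t^{2g}\chi^\sharp,\ t^{2g}\chi^2,\ t^{2g}\psi\chi\big).
\end{equation}
This is multiplicative. The formula for $A_1$, applied to $L^\flat$, identifies its first coordinate.
\end{proof}

\section{Some families of blocks}\label{sec:4}

We now compute $P_\alpha$ for the blocks that will survive the induction in Section~\ref{sec:5}.

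\subsection{Stars and chains}
Let $\ell$ be the branch with one further vertex, of dimension one, attached by a single edge; we call it a \emph{leg}. Let $E$ be the same with a double edge, and let $o$ be a loop. We use the same symbols for their classes. For a single loop-free vertex, $\Delta=1-x$ and $\chi=1+\frac{q^w-1}{q-1}x+\cdots$. So \eqref{eq:class} gives
\[
\ell=(1,0,t,-t),\qquad o=(1,t^2,t^2,t^2),\qquad E=o+(t+t^2)\ell .
\]
In particular $o\ell=\ell^3$, and
\begin{equation}\label{eq:values}
\Phi(\ell^n)=\frac{1-t^{2\lfloor n/2\rfloor-2}}{1-t^2}\quad(n\geq1),\qquad\Phi(o)=1,\qquad\Phi(o^2)=1+t^2.
\end{equation}
The first formula proves Corollary~\ref{cor:hyp}.

Let $L^+$ be obtained from $L$ by joining a new base vertex to the old one with a single edge. Let $J$ denote any branch such that $J\ell$ is an affine Dynkin diagram with its minimal imaginary root. A \emph{chain} is a branch obtained from $o$, $E$ or some $J^+$ by applying $L\mapsto L^+$ zero or more times.

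\begin{prop}\label{prop:chains}
If $\alpha$ is a product of two chains, or $\alpha=o^+J$, then $\widehat P_\alpha=1+t^2$. If $\alpha$ is as in Theorem~\ref{thm:rs}(vi), then $\widehat P_\alpha=1$.
\end{prop}

\begin{proof}
A class $L$ with first coordinate $a$ is determined by $I(L)=(a,\Phi(L),\Phi(L\ell),\Phi(L\ell^2))$. By \eqref{eq:values},
\[
I(\ell^2)=(1,0,0,1),\qquad I(\ell^3)=(1,0,1,1),\qquad I(o+c\ell)=(1+c,1-ct^{-2},0,1).
\]
We claim that $I(J)=(1,0,1,1)$. The first entry comes from (R3) and Lemma~\ref{lem:m}, the second from \eqref{eq:anti}, and the third from a Kleinian singularity. For the fourth, $J\ell^2$ lies in $\Sigma$ by \eqref{eq:Sigma}, and Corollary~\ref{cor:low}(iii) applies. Hence $[J]=\ell^3$.

For any branch $L$, Lemma~\ref{lem:branch}, equation \eqref{eq:anti} and a change of base vertex give
\[
I(L^+)=\big(\Phi(LE),\,-t^{-1}\Phi(L\ell),\,0,\,\Phi(L\,(\ell^2)^+)\big).
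\]
For $L=\ell^2$ the last entry is $1$, as it belongs to $\widetilde D_5$, and we find $[(\ell^2)^+]=\ell^2$. The same formula now shows that $[J^+]=o+(t+t^2)\ell$, and that $[L^+]=o+t^2\ell$ whenever $[L]=o+c\ell$. Thus every chain has class $o+c\ell$ for some $c$. The first assertion follows from \eqref{eq:values}.

For the Jordan quiver, the $q$-binomial theorem gives
\[
\chi=\prod_{n\geq1}\prod_{i=1}^{w}(1-q^ix^n)^{-1},\qquad\Delta=\prod_{n\geq1}(1-qx^n).
\]
With $w=1$ and $v=3$, the first, third and fourth coordinates of \eqref{eq:class} are $1+t^2+t^4$, $t^3+t^4+t^5$ and $-t^3+t^4-t^5$. Multiplying by $\ell$ gives $\ell^4+t^2\ell^3+t^4\ell^2$, on which $\Phi$ equals $1$.
\end{proof}

\subsection{Sums of two isotropic roots}
In the next two results we compare the expansion of $F_\alpha$ with those of three local quivers, each with its inherited partition. The unknown series $\phi_Z$ cancel.

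\begin{prop}\label{prop:two}
Let $\alpha=\beta+\gamma$ be a block, where $\beta,\gamma$ are isotropic and satisfy the second alternative of Lemma~\ref{lem:overlap}(ii). Suppose that no isotropic $\eta\leq\alpha$ in $\Sigma$ has $(\alpha,\eta)=-3$. Then $P_\alpha\neq1$.
\end{prop}

\begin{proof}
We have $p(\alpha)=3$ and $U=\{k,l\}$. Let $\eta\leq\alpha$ be an imaginary element of $\Sigma$ with $\eta|_U\neq\alpha|_U$. Then $-(\alpha,\eta)\leq3$, so $\eta$ is isotropic by \eqref{eq:Sigma}. Its support meets $U$, say in $k$. If $\eta\neq\gamma$, then $-(\eta,\gamma)\geq2$ and $-(\eta,\beta)\geq1$, contrary to our assumption. So $\eta\in\{\beta,\gamma\}$.

Hence the imaginary part of a monomial $Z$ with $c(Z)\leq2$ is $z_\beta z_\gamma$, $z_\beta$ or $z_\gamma$, where $z_\eta$ denotes the generator of weight $\eta$. The expansion of $F_{\alpha[\beta]}$ contains the first two of these terms, that of $F_{\alpha[\gamma]}$ the first and third, and that of $F_{\alpha[\beta,\gamma]}$ only the first. These three local quivers have $P=1$: after deleting loops, the last is Kleinian, and Corollary~\ref{cor:low}(iii) applies to the others. So
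\[
P_\alpha-1\equiv F_\alpha-F_{\alpha[\beta]}-F_{\alpha[\gamma]}+F_{\alpha[\beta,\gamma]}\pmod{t^3}.
\]
All four numbers $N$ vanish, because the two major summands of the split leaf of codimension two meet $U$ in disjoint sets. By \eqref{eq:f} and (R3), the coefficient of $t^2$ on the right is $\eps(v)$. This is positive, since $\alpha|_O\geq2h_O$ by (R2).
\end{proof}

\begin{prop}\label{prop:twins}
Let $\alpha$ be a block with exactly one unbalanced vertex. Suppose that some leaf of codimension two has exactly two imaginary summands, both equal to the same isotropic $\delta$. Then $Y(\alpha)$ is rationally smooth if and only if $\alpha$ is as in Theorem~\ref{thm:rs}(iv) or (v). All vectors in (iv) and (v) arise in this way.
\end{prop}

\begin{proof}
In the notation of Lemma~\ref{lem:codim2}, the two summands $\delta$ are non-adjacent vertices of $D$ with the same neighbours. So $R$ has type $D_n$ for some $n\geq2$, where $D_2=A_1\sqcup A_1$ and $D_3=A_3$, and $\alpha=2\delta+\rho$ with $\rho=(2,\dots,2,1,1)$ on $R$. We have $p(\alpha)=3$. The unbalanced vertex $u$ lies in $K=\Supp\delta$, and $\delta_us_u=2$. The set $R$ is a union of components of $B$, and the other components of $B$ are components of $K\smallsetminus\{u\}$.

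The first vertex $j$ of $R$ (each vertex, if $n=2$) has $(\delta,e_j)=-1$. It lies outside $K$ and is joined to $K$ by a single edge, which ends at a vertex $k$ with $\delta_k=1$. By (R1) there are three cases:
\begin{enumerate}
\item[(A)] $R\cap K=\emptyset$, and then $k=u$;
\item[(B)] $n=3$ and $R\cap K=\{k\}$;
\item[(C)] $n\geq4$ and $R\cap K=R\smallsetminus\{j\}$, with $k$ the second vertex of $R$.
\end{enumerate}
If $K$ is the Jordan quiver, then we are in case (A) and $\alpha$ is as in (iv). Here $\dim Y'(\alpha)=4$, so Corollary~\ref{cor:low}(iii) applies. Assume from now on that $K$ is not the Jordan quiver.

Any imaginary $\eta\leq\alpha$ in $\Sigma$ contains $u$. If $\eta\neq\delta$, then $-(\alpha,\eta)\geq-2(\delta,\eta)\geq4$, so $\eta_u=\alpha_u$. It follows that the local quiver of any two-dimensional leaf has exactly one unbalanced vertex, once loops at vertices of dimension one are deleted. So $Y(\alpha)$ is rationally smooth away from the origin.

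It also follows that the imaginary part of a monomial $Z$ with $c(Z)\leq2$ is $z_\delta^2$, $z_{2\delta}$ or $z_\delta$. The terms of the first two kinds make up $F_{\alpha[\delta^2]}-1$, and the third term equals $F_{\alpha[\delta]}-F_{\alpha[\delta,\delta]}$. Hence
\[
P_\alpha-1\equiv F_\alpha-F_{\alpha[\delta^2]}-F_{\alpha[\delta]}+F_{\alpha[\delta,\delta]}\pmod{t^3}.
\]
The numbers $N$ vanish for the last two quivers, as in the previous proof. They agree for the first two, since both are sums over the same pairs $\tau_i=\delta+\rho_i$ with $\rho_1\geq\rho_2$ supported on $R$.

The number $\eps$ vanishes for all three local quivers. This is clear for $\rho$. For $(\delta+\rho)|_B$ it follows from (R3) away from $R$. On $R$, each component has an entry $1$ in cases (A) and (B), and the entry at $k$ is $3<4$ in case (C). Since $\deg P_\alpha\leq2$, equation \eqref{eq:f} gives
\[
P_\alpha=1+\big(\eps(v)-\delta_u+1\big)t^2 .
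\]

It remains to solve $\eps(v)=\delta_u-1$. By (R2), every component of $B$ outside $R$ counts towards $\eps(v)$. In case (A) there is such a component and $\delta_u=1$, so there is no solution.

In case (B) we have $\alpha|_R=(3,2,1)$, so $R$ does not count. We need $K\smallsetminus\{u\}$ to consist of $\{k\}$ and $\delta_u-1$ other components. This holds exactly when $K$ has type $\widetilde A_1$, $\widetilde E_6$, $\widetilde E_7$ or $\widetilde E_8$.

In case (C) we have $\alpha|_R\geq2h_{R\cap K}+\rho\geq2h_R$, so $R$ counts. We need $\delta_u=2$ and $K\smallsetminus\{u\}$ connected of type $D_{n-1}$. This forces $K=\widetilde E_8$ and $n=9$.

These five solutions are the vectors in (v). They, and the vectors in (iv), lie in $\Sigma$ because the local quiver $\alpha[\delta,\delta]$ does.
\end{proof}

\section{The list of rationally smooth blocks is complete}\label{sec:5}

In this section we prove Theorem~\ref{thm:rs}. Call a block \emph{listed} if it appears there.

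\subsection{The listed blocks}
Case (i) is clear, case (iii) is Corollary~\ref{cor:low}(iii), and cases (iv) and (v) are Proposition~\ref{prop:twins}. In case (ii), every local quiver is, up to loops, of the form $(1,v')$ with $v'\leq v$ dominant, so Lemma~\ref{lem:m} applies.

In case (vi), the local quiver $\alpha[e_u,e_u,e_u]$ is $\widetilde D_4$ up to loops, so $\alpha\in\Sigma$. By \eqref{eq:Sigma}, the only other imaginary element of $\Sigma$ below $\alpha$ is $e_u$. So the non-open leaves correspond to the partitions of $3$, and their local quivers are, up to loops at vertices of dimension one, of types (i), (iv) and (vi). Finally, $P_\alpha=1$ by Proposition~\ref{prop:chains}.

\subsection{The induction}
Let $\alpha$ be a block, not of type (i), such that $Y(\alpha)$ is rationally smooth. By induction on $\sum\alpha_i^2$, we may assume that every block of every proper local quiver is listed. When we speak of the unbalanced vertices of a local quiver, or say that it is a block, we first delete its loops at vertices of dimension one. We use three features of the list.
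\begin{enumerate}
\item[(L1)] A listed block has at most one unbalanced vertex.
\item[(L2)] If that vertex $u$ has dimension two and meets a simple edge, then either $s_u=1$, or the block has type (iv) and $u$ carries the loop.
\item[(L3)] If a proper local quiver has $p=2$ after these loops are deleted, then it has exactly one unbalanced vertex. Indeed, it is a listed block or two affine diagrams glued at a vertex.
\end{enumerate}
We also note that the path $(2,1)$ with a loop at its first vertex is not in $\Sigma$.

\begin{lem}\label{lem:ear}
Let $\beta\in\Sigma$ be imaginary with support $K$. No proper local quiver consists of $K$, with dimension vector $\beta$, and a connected quiver that is attached to $K$ by exactly two edges ending at different vertices of $K$.
\end{lem}

\begin{proof}
The two edges lie on a cycle, so they belong to one block. The part of $K$ in this block is obtained by the operations of Section~\ref{ss:blocks}, so it is an imaginary element of $\Sigma$. Adding the two edges makes both of their ends in $K$ unbalanced, contrary to (L1).
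\end{proof}

Suppose first that no split leaf has codimension two. Then $U=\{u\}$ by Corollary~\ref{cor:low}(i). If $\alpha_u=1$, then $P_\alpha=m_v$, and $\alpha$ has type (ii) by Lemma~\ref{lem:m}.

If $\alpha_u\geq2$, then Corollary~\ref{cor:low}(ii) and \eqref{eq:f} show that some split leaf has codimension four. Apply Corollary~\ref{cor:low}(i) to its local quiver, with the inherited partition. We find that the leaf has a single major summand, of multiplicity at least two. If this summand were imaginary, then non-isomorphic copies of it would give a larger split leaf. So it is real, and the leaf is a point. Hence $p(\alpha)=2$, and $\alpha$ has type (iii).

From now on we fix a split leaf of codimension two, with diagram $D$ as in Lemma~\ref{lem:codim2}. It has at least two imaginary summands. Call two of them \emph{twins} if they have the same isotropic dimension vector.

\subsection{Summands that overlap}
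Suppose that two imaginary summands $\beta,\gamma$ have intersecting supports and are not twins. We show that this is impossible.

By Lemma~\ref{lem:overlap}(i) they are joined by a double edge in $D$, so $\alpha=\beta+\gamma$. The local quiver $\alpha[\beta]$ consists of $\gamma$ and a new vertex of dimension one, joined to each $i$ by $-(\beta,e_i)$ edges. By Lemma~\ref{lem:ear} these edges end at a single vertex $k$, and $\gamma_k\leq2$. The same holds with $\beta$ and $\gamma$ exchanged, so Lemma~\ref{lem:overlap}(ii) applies.

\smallskip\noindent\emph{Case 1: the roots are comparable, say $\beta\geq\gamma$.}
Suppose that $\alpha'=\alpha[\gamma^2]$ is proper. Its new vertex $c$ has dimension two and carries a loop, so the block $\sigma$ that contains $c$ has type (iv). A neighbour $j$ of $c$ in $\sigma$ satisfies $(e_j,\sigma-e_c-e_j)=-1$. This decomposition of $\sigma-e_c$ extends to $\alpha'-e_c$ as in Section~\ref{ss:blocks}. It gives a decomposition of $\beta$ that violates \eqref{eq:Sigma}.

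So $\alpha[\gamma^2]$ is not proper, which means that $\gamma=e_c$ and $\alpha_c=2$. If $l=c$, then $\alpha=o^2$. Otherwise $c$ has one loop and $l$ is its only neighbour. If $\alpha_l=1$, then $\alpha=oE$. If $\alpha_l=2$, then $\alpha[\gamma]$ is the block obtained from $\alpha$ by replacing $c$ with two legs at $l$, and $l$ is unbalanced. By (L1) and (L2), we get $\alpha=o^+J$ or $\alpha=o^+o$. Proposition~\ref{prop:chains} excludes all four possibilities.

\smallskip\noindent\emph{Case 2: the second alternative of Lemma~\ref{lem:overlap}(ii) holds.}
First, $\gamma$ is a block. Indeed, a vertex with $\gamma_c=1$ that carries a loop or disconnects $\Supp\gamma$ has $(\gamma,e_c)<0$. It would lie outside $O$, and so would have the same property in $\alpha$.

Next, $\gamma$ is isotropic. If $\gamma_k=2$, then $\alpha[\beta]$ is the block obtained by adding a leg to $\gamma$ at $k$. It cannot have type (iv), because $\gamma\in\Sigma$. So (L1) and (L2) show that $\gamma$ is isotropic.

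If $\gamma_k=1$, then $\Supp\gamma=O\cup\{k\}$, and $\gamma$ is isotropic when $\gamma|_O=h_O$. Otherwise put $\gamma'=\gamma-h_O$. Every $\eta>0$ supported on $O$ has $(\eta,\gamma'-\eta)=-(\eta,h_O)-(\eta,\eta)\leq-2$, so $\gamma'$ is an imaginary element of $\Sigma$. The local quiver $\alpha[\gamma']$ is a block, consisting of $\beta+h_O$ and a new vertex attached to $O$. The new vertex is unbalanced, because $(h_O,\beta|_O+h_O)\geq4$. So is $l$, contrary to (L1).

By symmetry $\beta$ is isotropic too. If an isotropic $\eta\leq\alpha$ in $\Sigma$ had $(\alpha,\eta)=-3$, then the new vertex of $\alpha[\eta]$ would have dimension one and $s=1$. Since $p=2$ after deleting the loop, there would be a second unbalanced vertex, contrary to (L3). Proposition~\ref{prop:two} now gives a contradiction.

\subsection{Summands with disjoint supports}
We have shown that any two imaginary summands are twins or have disjoint supports.

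If there are exactly two imaginary summands and they are twins $\delta,\delta$, then $\alpha$ and $\alpha[\delta]$ have the same unbalanced vertices. By (L3) there is exactly one, so $\alpha$ is listed by Proposition~\ref{prop:twins}. We exclude this case from now on.

\begin{lem}\label{lem:bridge}
Let $\beta$ be an imaginary summand with support $K$. Then exactly one edge leaves $K$. It joins $k\in K$ to $j\notin K$, where $\beta_k=1$, $\alpha_k\geq2$ and $\alpha_j=2$. All other summands supported in $K$ are orthogonal to $\beta$.
\end{lem}

\begin{proof}
We have $2=-(\beta,\alpha-\beta)=\sum_i-(\beta,e_i)(\alpha_i-\beta_i)$, and all terms are non-negative. We claim that the vertices outside $K$ contribute the whole sum. This is clear if $\beta$ has a twin. Otherwise some imaginary summand lies outside $K$. Since $\alpha$ is a block, the neighbours of $K$ cannot then consist of one vertex of dimension one, and the claim follows. This proves the last assertion.

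If $K$ had just one neighbour $j$, with $\alpha_j=1$, then $Q_0=K\cup\{j\}$, and $e_j$ would be a real summand joined to $\beta$ by a double edge. Then $D$ would have only one imaginary vertex.

Suppose that $K$ has two neighbours $j,j'$, necessarily of dimension one. Then $\beta$ meets two edges of $D$, so $D$ is a cycle. If $\alpha|_K=\beta$, then the two edges leave $K$ at different vertices, because $\alpha$ is a block. The local quiver defined by all the other imaginary summands then contradicts Lemma~\ref{lem:ear}.

If instead $\alpha|_K\neq\beta$, then the cycle consists of $\beta$, the summand containing $j$, the other summands in $K$, and the summand containing $j'$. The summands containing $j$ and $j'$ have disjoint, non-adjacent supports. Since $\alpha$ is a block, they are the real roots $e_j$ and $e_{j'}$. So $\beta$ has a twin and $\alpha=2\beta+e_j+e_{j'}$, which we have excluded.

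Thus $K$ has a single neighbour, of dimension two. Finally, $\alpha_k\geq2$ because $\alpha$ is a block.
\end{proof}

In the notation of Lemma~\ref{lem:bridge}, every summand containing $k$ is adjacent in $D$ to every summand containing $j$.

\smallskip\noindent\emph{Case 3: the imaginary summands are $m\geq3$ copies of one isotropic $\delta$.}
Then $D=\widetilde D_4$, with centre $e_j$. Suppose that all four outer vertices of $D$ are supported in $K$. Then $\alpha_k=4$, and $\alpha[\delta^2]$ is a proper local quiver that is a block. Its new vertex is unbalanced, and so is some vertex of $K$, because $(\alpha,\delta)=-2$. This contradicts (L1).

So $m=3$, and the fourth outer vertex is a leg at $j$. In the block $\alpha[\delta]$, the vertex $k$ has dimension two and $s_k=2$. By (L2) it carries a loop. Hence $K$ is the Jordan quiver, and $\alpha$ has type (vi).

\smallskip\noindent\emph{Case 4: two imaginary summands $\beta,\beta'$ have disjoint supports $K,K'$.}
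Define $k',j'$ by applying Lemma~\ref{lem:bridge} to $\beta'$. At least two vertices of $D$ contain $k$, and at least two contain $k'$.

If $K$ and $K'$ are adjacent, then $j=k'$, and these four vertices form a cycle, so $D=\widetilde A_3$. If no two such supports are adjacent, then $e_j$ and $e_{j'}$ are real summands of multiplicity two. Either they coincide and have valency four, or both have valency at least three. So $D$ has type $\widetilde D$, and the summands in $K$ and $K'$ form its two forks.

In both situations, $Q$ consists of $K$, $K'$ and a path from $k$ to $k'$ whose vertices have dimension two. Moreover, $\alpha|_K$ equals $2\beta$ or $\beta+e_k$. The local quiver defined by the imaginary summands in $K'$ is obtained by replacing $K'$ with two legs. It is proper and a block, so it is listed.

If $\alpha|_K=2\beta$, then $s_k=2$, so $k$ carries a loop by (L2). If $\alpha|_K=\beta+e_k$, then the neighbours of $k$ in $K$ are unbalanced, so there is only one, say $u$. Since $(\beta,e_k)=0$, there are two options. If $\alpha_u=1$, then the edge is double and $K=\{k,u\}$. If $\alpha_u=2$, then the edge is simple. Type (iv) would contradict $\beta\in\Sigma$, so $s_u=1$ by (L2), and $\beta$ is isotropic.

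Thus $K$, with base vertex $k$, is one of the branches $o$, $E$ and $J^+$. The same holds for $K'$. So $\alpha$ is a product of two chains, contrary to Proposition~\ref{prop:chains}. This completes the proof of Theorem~\ref{thm:rs}.\qed

\section{No other block is a quotient singularity}\label{sec:6}

In this section we prove Theorem~\ref{thm:quot}. The blocks named there give quotient singularities, by \cite{Kro} and \cite[Theorem 1.1]{BCRSW}. Conversely, a block with quotient singularities is listed, and its local quivers also have quotient singularities. Every block of type (v) or (vi) has a local quiver with a block of type (iv). So only types (ii), (iii) and (iv) need attention.

Suppose that the cone $Y'(\alpha)$ has a quotient singularity at its vertex. Let $V\to Y'(\alpha)$ be the normal cover defined by the universal cover of the smooth locus, and let $H$ be its finite Galois group. The grading lifts to a positive rational grading of $\C[V]$. Since $V$ is smooth, $\C[V]$ is a polynomial ring. We may therefore regard $V$ as a vector space on which $H$ acts linearly. The symplectic form pulls back to a symplectic form of weight two on $V$.

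\subsection{The blocks with a loop}

\begin{prop}
A block of type (iv) does not have quotient singularities.
\end{prop}

\begin{proof}
Let $u$ carry the loop. We claim that $\alpha[e_u,e_u]$ gives the only leaf of codimension two. If such a leaf had a single imaginary summand, then by Lemma~\ref{lem:codim2} that summand would be $\beta=\alpha-h_C$ for a component $C$ of $B$. But then $(e_u,\beta-e_u)=-1$. If there are two imaginary summands and one of them is $\beta\neq e_u$, then $(\beta,e_u)\leq-2=(\alpha,e_u)$. So the other is $e_u$, and $\beta=\alpha-e_u$. But this vector pairs positively with a neighbour of $u$. This proves the claim. The transverse singularity is $\C^2/\Gamma$, of type $A_3$ or $D$, so $|\Gamma|\geq4$.

Suppose that $Y'(\alpha)=V/H$. Write $V=V_1\oplus V_2$, where $V_1$ is a plane over this leaf, $\Gamma\subset H$ is its pointwise stabiliser, and $V_2$ is the $\Gamma$-stable complement. The group $\SL_2$ acts on the span of the loop and its double. This action lifts to $V$, commutes with $H$, and may be taken to be linear. It is non-trivial on the leaf, hence on $V_1$. It is trivial on $V_2$, because $\Gamma$ does not act there by scalars.

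So $H$ preserves $V_1$. As there is only one leaf of codimension two, every symplectic reflection in $H$ lies in $\Gamma$. Now $\alpha$ is indivisible, so $Y(\alpha)$ has a symplectic resolution \cite{BS}. By Verbitsky's theorem \cite{Ver}, $H$ is then generated by symplectic reflections. Hence $Y'(\alpha)=V_1\times V_2/\Gamma$. This is impossible, because the vertex of $Y'(\alpha)$ is a symplectic leaf.
\end{proof}

\subsection{Second Chern classes}
The last step compares the tangent bundle of $V$ with the tautological bundles. Comparisons of this kind are known in physics as anomaly matching on the Higgs branch \cite{STZ}.

\begin{prop}
If a block of type (ii) or (iii) has quotient singularities, then it is the $5$-pointed star.
\end{prop}

\begin{proof}
Such a block is indivisible and has no loops, so $Y(\alpha)=V/H$ with $\dim V=2p(\alpha)\geq4$. Every leaf of codimension two has a single imaginary summand, because $\alpha_u=1$ or $p(\alpha)=2$. By Lemma~\ref{lem:codim2}, its real summands add up to $h_C$ for a component $C$ of $B$. Every $C$ occurs, since $p(\alpha-e_i)=p(\alpha)-1$ for $i\in C$. Let $n_C\geq1$ be the number of subspaces of codimension two in $V$ that lie over the leaf of $C$.

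\emph{The tautological bundles.} As $\alpha$ is indivisible, the group $\mathsf G=\GL_\alpha/\C^\times$ lifts to $\GL_\alpha$. So the stack $\mathcal Y=[\mu^{-1}(0)/\mathsf G]$ carries tautological bundles. Let $V^\circ\subset V$ be the preimage of the leaves of codimension at most two. The map $V^\circ\to Y(\alpha)$ lifts to $\mathcal Y$ over the smooth locus.

Transversally to a leaf of codimension two, this map is $\C^2\to\C^2/\Gamma$, and $\mathcal Y$ is the stack of the McKay quiver of $\Gamma$. By \cite{Kro}, the map $\C^2\to\C^2/\Gamma$ is induced by a linear map from $\C^2$ to the zero fibre of the moment map of that quiver. So our lift extends locally. By Hartogs' theorem it extends uniquely and equivariantly to $V^\circ$. Its values are semisimple modules.

\emph{Twistor lines.} Take a general simple module $x\in\mu^{-1}(0)$ at which the real moment map vanishes. Its quaternionic span is a plane $\C^2\subset\mu^{-1}(0)$. The nonzero points of this plane are simple, since the real moment map vanishes on them and they have the same unitary stabiliser as $x$. The map $\C^2\smallsetminus\{0\}\to Y(\alpha)$ lifts to $V$, as its source is simply connected. Homogeneous coordinates on $V$ pull back to nonzero holomorphic functions on $\C^2$, so their weights are positive integers. These weights add up to $\dim V$, which is the weight of the symplectic volume form. So they all equal $1$.

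The tautological bundles therefore give vector bundles $T_i$ on $\PP(V^\circ)$, and these are trivial on the line just constructed. Restrict them to a general plane $\PP^2\subset\PP(V^\circ)$. They are trivial on a general line, so they are slope semistable with $c_1=0$. Bogomolov's inequality gives $k_i:=c_2(T_i)\geq0$.

\emph{The complex at a vertex.} The arrows at $i$ define a complex
\[
\mathcal K_i\colon\quad T_i(-1)\longrightarrow\bigoplus_jT_j^{\oplus a_{ij}}\longrightarrow T_i(1)
\]
on $\PP^2$, with middle term in degree zero. It has rank $s_i$ and $c_1=0$, and
\[
d_i:=-\ch_2(\mathcal K_i)=\alpha_i-2k_i+\sum_ja_{ij}k_j.
\]
At a module $M$, its outer cohomology groups are $\Hom(S_i,M)$ and $\Hom(M,S_i)^*$. If $i\in C$, then $\mathcal K_i$ is exact away from $n_C$ points. By the acyclicity lemma, its only cohomology sheaf is the last one. This sheaf has fibres of dimension $(h_C)_i$ at those points, so $d_i\geq n_C(h_C)_i$.

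In type (ii) we have $k_u=0$, so $d_u\geq1$. In type (iii), the module $S_u$ is not a summand at any point of $\PP^2$. So $\mathcal K_u$ is quasi-isomorphic to a line bundle of degree zero. Hence $d_u=0$, and therefore $k_u\geq1$. Writing a dot for the standard inner product, we obtain in both types
\begin{equation}\label{eq:lower}
\sum_i\alpha_id_i+s_uk_u\ \geq\ 1+\sum_Cn_C\,(\alpha|_C\cdot h_C).
\end{equation}

\emph{The tangent complex.} The tangent complex of $\mathcal Y$ is $\operatorname{Lie}\mathsf G\to\operatorname{Rep}(\overline Q,\alpha)\to(\operatorname{Lie}\mathsf G)^*$. Its pullback to $\PP^2$, twisted by $\mathcal O(-1)$, is a complex $\mathbb T$ of class
\[
\sum_i[T_i^*\otimes\mathcal K_i]+[\mathcal O(1)]+[\mathcal O(-1)].
\]
So $\ch_2(\mathbb T)=1-\sum_i\alpha_id_i-s_uk_u$.

The differential $V\otimes\mathcal O\to\mathbb T$ is a quasi-isomorphism away from the finitely many points above. Near a point belonging to $C$, we compute its cone on $\C^2$ from the McKay quiver. There the group has dimension $m=h_C\cdot h_C$, and the representation space has dimension $2m+2$. The cone is a complex of graded free modules, whose Hilbert series is
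\[
\frac{-m+(2m+2)z-mz^2-2z}{(1-z)^2}=-m
\]
up to a power of $z$. So its Euler characteristic at that point is $-m$, and $\ch_2(\mathbb T)=-\sum_Cn_C\,(h_C\cdot h_C)$.

Comparing with \eqref{eq:lower} gives $\sum_Cn_C\,(\alpha|_C-h_C)\cdot h_C\leq0$. By (R2), it follows that $\alpha|_C=h_C$ for every $C$. In type (ii) this makes $\alpha$ isotropic, which is a contradiction. In type (iii) it gives $(h_C,e_i)=2a_{iu}$ for all $i\in C$. So each $C$ has type $A_1$ and is a leg. As $s_u=1$, there are five legs.
\end{proof}

This proves the first assertion of Theorem~\ref{thm:quot}. The second follows from Section~\ref{ss:blocks}.

\end{document}
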